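\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

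\title{Global attraction and a sharp stability criterion\\ for traveling waves in the Kuramoto Mean Field Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cirant, Ghattassi, Masmoudi and Verzini proved that, in the supercritical Kuramoto Mean Field Game, data close to a sufficiently slow traveling wave admit an equilibrium which is exponentially close to a nearby wave. We go beyond both smallness assumptions. For an arbitrary initial measure and an arbitrary terminal cost, we show that every equilibrium minimizing the potential is exponentially close to a wave of speed at most $\pi/T+O(T^{-2})$, where $T$ is the horizon. The constants do not depend on the data, and $\pi$ is optimal. We then classify the waves of all speeds, and prove that the local stability statement holds for a wave if and only if an explicit $2\times2$ determinant is positive. Near the critical coupling, the stable waves are exactly those below a threshold of Eckhaus type. For large coupling $\kappa$, the stable speeds reach $\frac4\pi\sqrt\kappa-O(\log\kappa)$, and no wave is faster than $\frac4\pi\sqrt\kappa+O(\log\kappa)$.
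\end{abstract}

\noindent{\footnotesize \textbf{AMS-Subject Classification} 35Q89, 35B40, 35C07, 49N80}\\
{\footnotesize \textbf{Keywords} Mean field games; Kuramoto model; traveling waves; global turnpike property; Eckhaus instability}

\section{Introduction}

We study, for large $T$, the Kuramoto mean field game (MFG) system on $\T=\R/2\pi\mathbb Z$,
\begin{equation}\label{eq:mfg}
\begin{cases}
-u_t-u_{xx}+\frac12u_x^2=-\kappa\int\cos(x-y)\,m(t,dy),\qquad (t,x)\in(0,T)\times\T,\\
m_t-m_{xx}-(mu_x)_x=0,\\
m(0)=m_0,\qquad u(T)=u_T.
\end{cases}\tag{MFG}
\end{equation}
Its solutions are Nash equilibria of noisy oscillators who pay to steer their phases and gain from being aligned \cite{YMMS,CCS23}. We have set the viscosity equal to one. A viscosity $\nu$ is recovered by scaling, with $\kappa/\nu^2$ and $\xi/\nu$ in place of the coupling $\kappa>0$ and of a speed $\xi$. By a solution we mean a pair which is smooth for $0<t<T$, with $u$ continuous and $m$ weakly continuous up to $t=0,T$.

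The coupling is not monotone, and the model has a phase transition. For the discounted game the transition was found in \cite{CCS23}. Global convergence below the threshold was proved in \cite{Hof}, and uniqueness of the synchronized stationary state above it in \cite{Mun}. For \eqref{eq:mfg} the threshold is $\kappa_c=2$, and the known exponential estimates above it are local. Cesaroni and Cirant \cite{CC} treat even solutions for large $\kappa$. The local turnpike theorems of \cite{CD,GKM} require a strictly stable stationary state, which translation invariance excludes here. The closest work, and our starting point, is that of Cirant, Ghattassi, Masmoudi and Verzini \cite{CGMV}.

\medskip
To describe it we need some notation. We write
\[
X=(m,u_x),\qquad \|X\|=\|m\|_{L^2}+\|u_x\|_{L^2},\qquad z[m]=\int e^{ix}\,dm .
\]
The \emph{momentum} $P=\int mu_x\,dx$ of a solution is constant in time \cite[Proposition 3.1]{CGMV}. A \emph{wave} of speed $\xi$ is a profile $W=(M,U')$ with $z[M]\ne0$ such that $X(t)=W(\cdot-\xi t)$ solves the two equations. It is \emph{normalized} if $R:=z[M]>0$, which can be arranged by a translation. It is shown in \cite{CGMV} that for $\kappa>2$ and small $|\xi|$ there is a unique normalized wave $W_\xi=(M_\xi,U_\xi')$. We set $R_0=z[M_0]$.

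We call a normalized wave $W$ of speed $\xi$ \emph{stable} if there are $\fe_0,T_0,C,\gamma>0$ with the following property. Let $T\ge T_0$, let $m_0\in L^2$ be a probability density, let $u_T\in H^1$, and suppose that
\[
\fe:=\|m_0-M\|_{L^2}+\|u_T'-U'(\cdot-\xi T)\|_{L^2}\le\fe_0 .
\]
Then there are a solution $X$ of \eqref{eq:mfg}, a normalized wave $W_*$ of speed $\xi_*$, and $a\in\R$ such that
\begin{equation}\label{eq:stable}
\begin{gathered}
|a|+T|\xi_*-\xi|+T\|W_*-W\|\le C\fe,\\
\|X(t)-W_*(\cdot-a-\xi_*t)\|\le C\fe\bigl(e^{-\gamma t}+e^{-\gamma(T-t)}\bigr),\qquad 0\le t\le T.
\end{gathered}
\end{equation}
The main result of \cite{CGMV} (Theorem 1.2 and Remark 3.11 there) is that $W_\xi$ has this property, for $C^{2,\alpha}$ data, when $|\xi|$ is small enough. It is stated with a time-dependent phase, and freezing that phase at time $T/2$ gives \eqref{eq:stable}. Two questions remain: what happens for data far from a wave, and which waves are stable?

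\medskip
We first find all the waves.

\begin{theorem}\label{thm:class}
If $\kappa\le2$, there is no wave of any speed. If $\kappa>2$, there is no wave with $R>R_0$, and for each $R\in(0,R_0]$ there is exactly one normalized wave with $z[M]=R$ and $\xi\ge0$. Its speed is continuous in $R$, vanishes only at $R_0$, and tends to $\sqrt{\kappa/2-1}$ as $R\to0$. The waves of negative speed are the reflections of these.
\end{theorem}

Our main result concerns arbitrary data. System \eqref{eq:mfg} is the optimality system \cite{LL} of the potential
\[
\cA(m,\alpha)=\int_0^T\Bigl(\frac12\int\alpha^2\,dm(t)-\frac\kappa2|z[m(t)]|^2\Bigr)dt+\int u_T\,dm(T).
\]
Here $m$ is a weakly continuous curve of probability measures with $m(0)=m_0$, the control $\alpha$ is in $L^2(dm\,dt)$, and $m_t-m_{xx}+(m\alpha)_x=0$ in distributions.

\begin{theorem}\label{thm:global}
Let $\kappa>2$. There are $C,\gamma>0$, depending only on $\kappa$, such that the following holds for every $T\ge2$, every probability measure $m_0$ and every $u_T\in C(\T)$. The functional $\cA$ has a minimizer, and every minimizer has the form $(m,-u_x)$ with $(u,m)$ a solution of \eqref{eq:mfg}. For each such solution there are $a$ and $\xi_*$ with
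\begin{gather}
|\xi_*|\le\frac\pi T+\frac C{T^2},\label{eq:speed}\\
\|X(t)-W_{\xi_*}(\cdot-a-\xi_*t)\|\le C\bigl(e^{-\gamma t}+e^{-\gamma(T-t)}\bigr),\qquad1\le t\le T-1.\label{eq:global}
\end{gather}
The constant $\pi$ is optimal: if $m_0=M_0$ and $u_T=U_0(\cdot-\pi)$, then $T|\xi_*|\to\pi$ as $T\to\infty$.
\end{theorem}

Whether a global turnpike can occur in the presence of several stationary states is asked in \cite{CD}, and Theorem~\ref{thm:global} gives an answer for this model. The theorem does not extend to all equilibria, nor to a nonzero reference speed; see Remark~\ref{rem:obstruction}.

\medskip
For the second question, associate with a normalized wave the operator $\cG f=f''-(U'+\xi)f'$ and the functions $E=(E_1,E_2)=(\cos x-R,\sin x)$. Let $\cR_\lambda=(\lambda-\cG)^{-1}$, acting on functions with $\int Mf=0$. Define $2\times2$ matrices $r$ and $H$, and a function $D$, by
\[
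r_{kl}(\lambda)=\int ME_k\,\cR_\lambda E_l\,dx,\qquad
H(\omega)=I-\frac\kappa2\bigl(r(i\omega)+r(-i\omega)^{\mathsf T}\bigr),\qquad D=\det H .
\]
The function $D$ is real, even and analytic on $\R$, and $D(0)=0$. Lemma~\ref{lem:explicit} expresses it through one explicit tridiagonal matrix.

\begin{theorem}\label{thm:criterion}
A normalized wave is stable if and only if
\begin{equation}\label{eq:H}
D(\omega)/\omega^2>0\qquad\text{for all }\omega\in\R,\text{ including the limit at }\omega=0.\tag{H}
\end{equation}
In that case one can take $T_0=1$.
\end{theorem}

\begin{theorem}\label{thm:range}
For every $\kappa>2$ there is $\xi_c=\xi_c(\kappa)\in(0,\infty)$ such that $W_0$ continues to a smooth branch $W_\xi$, $|\xi|<\xi_c$, of stable waves. The limits of the branch as $\xi\to\pm\xi_c$ are waves which are not stable. Moreover:
\begin{enumerate}
\item[(a)] For $\kappa$ close to $2$ there are no other stable waves, and $\xi_c^2=\frac16(\kappa-2)+O((\kappa-2)^2)$.
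\item[(b)] For large $\kappa$ we have $\xi_c\ge\frac4\pi\sqrt\kappa-C\log\kappa$, while every wave has $|\xi|\le\frac4\pi\sqrt\kappa+C\log\kappa$. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

So the theorem of \cite{CGMV} fails for some waves at every $\kappa>2$. Near the threshold it holds on one third of the range of $\xi^2$, which is the ratio in the classical Eckhaus instability \cite{Eck}. For strong coupling it holds on asymptotically the whole range of speeds.

\medskip
We take two ideas from \cite{CGMV}: the selection of $\xi_*$ by matching the momentum, and the use of the Leray--Schauder degree. We replace their Lyapunov functional, whose decay requires a small speed, by Liouville theorems for the linearized system. The coupling has rank two, so that system reduces to a convolution equation with symbol $H$. Its positivity is a frequency condition of the kind used in linear-quadratic control \cite{Wil}; a Penrose condition plays a related role for the incoherent state in \cite{CCS25}. A compactness argument on three intervals, in the spirit of \cite{Sim}, then gives exponential decay. Necessity of \eqref{eq:H} comes from the conserved symplectic form.

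For Theorem~\ref{thm:global} we rewrite $\cA$ in terms of the Fisher information, as in \cite{CGP,Hof}. Comparison with slow rotations keeps minimizers near the circle of stationary states, and comparison with one additional turn gives \eqref{eq:speed}.

One question is left open. By Lemma~\ref{lem:low}, condition \eqref{eq:H} at $\omega=0$ is a sign condition on the derivative of the momentum with respect to the speed, as in \cite{GSS}. We show that it implies all of \eqref{eq:H} when $\kappa$ is close to $2$. We do not know whether it does so for every $\kappa$, nor whether stable waves off the branch of Theorem~\ref{thm:range} can exist.

\medskip
Section~\ref{sec:waves} proves Theorem~\ref{thm:class} and studies condition \eqref{eq:H}. Section~\ref{sec:time} proves Theorems~\ref{thm:criterion} and~\ref{thm:global}. The estimates for large $\kappa$ are in Appendix~\ref{sec:large}.

\section{Traveling waves and their response matrix}\label{sec:waves}

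\subsection{Reduction to a Jacobi matrix}

For $\tau,\xi\in\R$ consider the problem, with unknown constants $\Lambda$ and $J$,
\begin{equation}\label{eq:aux}
-U''+\tfrac12|U'|^2+\xi U'+\Lambda=-\tau\cos x,\qquad M'+(U'+\xi)M=J,\qquad\int M\,dx=1 .
\end{equation}
Put $f^*(x)=f(-x)$, $A(\tau,\xi)=\int M\cos x\,dx$ and $P=\int MU'\,dx$. We use the following facts from \cite[Lemmas 2.2, 2.4, 2.6, 2.12 and Proposition 2.7]{CGMV}. The concavity in (F2) is proved there by the method of \cite{Mun}.
\begin{enumerate}
\item[(F1)] The solution exists and is unique, up to adding a constant to $U$. The density $M$ is even and proportional to $e^{-(U+U^*)/2}$. Changing the sign of $\xi$ replaces $U$ by $U^*$. The normalized waves are the solutions with $\tau>0$ and $A(\tau,\xi)=\tau/\kappa$, and then $R=A$.
\item[(F2)] The function $A(\cdot,0)$ is strictly concave on $[0,\infty)$, with $A(0,0)=0$ and $\partial_\tau A(0,0)=\frac12$.
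\item[(F3)] We have $J\int M^{-1}=2\pi\xi$ and $j:=2\pi J=\xi+P$. Hence $P=-\xi\,\cI(M)$, where $\cI(m):=1-4\pi^2/\int m^{-1}$ is positive for every nonconstant density.
\end{enumerate}
The solution is analytic in $(\tau,\xi)$, because $e^{-U/2}$ is the principal eigenfunction of $-2\partial_x^2+2\xi\partial_x-\tau\cos x$. A shift by $\pi$ changes the sign of $\tau$.

Set $p=U'+\xi$, $b=\xi^2-2\Lambda$ and $q=b-2\tau\cos x$. Then
\begin{equation}\label{eq:riccati}
p^2-2p'=q,\qquad M\cG f=(Mf'-Jf)' .
\end{equation}
In particular $\int M\cG f=0$. Differentiating the first equation of \eqref{eq:aux} in the parameters and integrating against $M$ therefore gives
\begin{equation}\label{eq:db}
\partial_\tau\Lambda=-A,\qquad\partial_\xi\Lambda=-P,\qquad\partial_\tau b=2A,\qquad\partial_\xi b=2j .
\end{equation}

The next identity contains the classical third order equation for a product of two solutions of Mathieu's equation \cite[\S19.5]{WW}.

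\begin{lemma}\label{lem:third}
Let $\cD=\partial_x^3-q\partial_x-\frac12q'$. Then $\cD M=0$ and, for every smooth $\theta$,
\[
\cD(M\theta)=M(\cG\theta)'+(2M'+J)\,\cG\theta .
\]
\end{lemma}

\begin{proof}
We have $M''=-p'M-pM'$ and $p''=pp'-\frac12q'$. Hence $M'''=(p^2-2p')M'+\frac12q'M$, that is, $\cD M=0$. With $F=\cG\theta$, substitute $\theta''=F+p\theta'$ to get
\[
\cD(M\theta)=M\theta'''+3M'\theta''+(3M''-qM)\theta'=MF'+(pM+3M')F+(p^2-2p'-q)M\theta' .
\]
The last term vanishes, and $pM+3M'=2M'+J$.
\end{proof}

Write $[f]_k=\int fe^{-ikx}dx$ and $\mu_k=[M]_k$, so that $\mu_0=1$ and $\mu_1=A$. On sequences $(n_k)_{k\ge1}$, with the convention $n_0=0$, define
\[
(\cT n)_k=k(k^2+b)\,n_k-\tau\bigl[(k-\tfrac12)n_{k-1}+(k+\tfrac12)n_{k+1}\bigr].
\]
This is a self-adjoint operator on $\ell^2$ with compact resolvent. If $[f]_0=0$ and $n_k=[f]_k$, then $[\cD f]_k=-i(\cT n)_k$ for $k\ge1$. Likewise, with $\bmu=(\mu_k)_{k\ge1}$ and $\mathbf1=(1,0,0,\dots)$, the equation $\cD M=0$ reads
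\begin{equation}\label{eq:Tmu}
\cT\bmu=\tfrac\tau2\,\mathbf1 .
\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $\tau>0$. Then $\cT$ is positive definite, $\mu_k>0$ for all $k$, and $\partial_\xi\mu_k<0$ for $\xi>0$ and $k\ge1$. Moreover
\begin{equation}\label{eq:bbound}
\xi^2\le b\le\tau(A+1/A).
\end{equation}
\end{lemma}

\begin{proof}
Averaging the first identity in \eqref{eq:riccati} gives $b\ge\xi^2$, so $\cT$ is positive definite at $\tau=0$. If $\tau>0$ and $\cT n=0$, pairing with $\bmu$ gives $n_1=0$, and the recurrence gives $n=0$. The lowest eigenvalue is continuous in $\tau$ for fixed $\xi$, so it stays positive.

The off-diagonal entries next to the diagonal are negative, so $\cT^{-1}$ has positive entries. Thus $\mu_k>0$, and by \eqref{eq:db} and \eqref{eq:Tmu},
\[
\partial_\xi\bmu=-2j\,\cT^{-1}(k\bmu)<0\qquad\text{for }\xi>0 .
\]
Finally, suppose that $b>\tau(A+1/A)$. Then $b=\tau(s+1/s)$ for some $0<s<A<1$. The sequence $n_k=s^k$ satisfies
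\[
(\cT n)_k=s^k\bigl[k^3+\tfrac\tau2(1/s-s)\bigr]+\tfrac\tau2\mathbf1_k\ge(\cT\bmu)_k .
\]
Hence $s\ge\mu_1=A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemma~\ref{lem:jacobi}, $A(\tau,\cdot)$ decreases strictly to $0$ on $[0,\infty)$. So the equation $A(\tau,\xi)=\tau/\kappa$ has a solution $\xi(\tau)\ge0$ exactly when $A(\tau,0)\ge\tau/\kappa$, and this solution is unique and continuous in $\tau$. By (F2), the condition never holds if $\kappa\le2$, and for $\kappa>2$ it means $\tau\le\tau_0:=\kappa R_0$. The speed vanishes only at $\tau_0$.

By \eqref{eq:bbound}, $\xi^2\le2\kappa$. By \eqref{eq:Tmu}, $A/\tau=\frac12(\cT^{-1})_{11}$, which equals $1/(2+2\xi^2)$ at $\tau=0$. This gives the limit of the speed.
\end{proof}

\subsection{The response matrix}

From now on, any solution of \eqref{eq:aux} with $\tau>0$ is regarded as a wave for the coupling $\kappa=\tau/A$. Let $\langle f,g\rangle=\int Mfg\,dx$, without complex conjugation, and call $f$ \emph{centered} if $\langle f,1\rangle=0$. By \eqref{eq:riccati},
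\begin{equation}\label{eq:dirichlet}
\langle f,\cG g\rangle+\langle\cG f,g\rangle=-2\langle f',g'\rangle,\qquad\langle f,\cG g\rangle=\langle g^*,\cG f^*\rangle .
\end{equation}
The first identity and Poincar\'e's inequality show that $e^{t\cG}$ decays exponentially on centered functions. So $\cR_\lambda$ is analytic and bounded in a half-plane $\Re\lambda>-c$. The second identity also holds for $\cR_\lambda$, and gives $r_{21}=-r_{12}$. Therefore, for real $\omega$,
\[
H=\begin{pmatrix}h_1&-ih_3\\ih_3&h_2\end{pmatrix},\qquad h_k=1-\kappa\Re r_{kk}(i\omega)\ \ (k=1,2),\qquad h_3=\kappa\Im r_{12}(i\omega).
\]
The functions $h_1,h_2$ are even and $h_3$ is odd. Since $\lambda\cR_\lambda E=E+\cR_\lambda\cG E$, we have $H(\omega)\to I$ as $|\omega|\to\infty$, locally uniformly in $(\tau,\xi)$. In particular \eqref{eq:H} is an open condition.

\begin{lemma}\label{lem:explicit}
Let $\cT_\lambda=\cT+2\lambda k+\lambda^2/k$, and
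\[
F_k^\pm=(\lambda/k+2k\mp1)\,\mu_{k\mp1}-A\,(\lambda/k+2k)\,\mu_k .
\]
For $\lambda$ near $0$ and for $\lambda\in i\R$,
\[
r_{11}=\tfrac12\bigl(\cT_\lambda^{-1}(F^++F^-)\bigr)_1,\qquad r_{22}=\tfrac12\bigl(\cT_\lambda^{-1}(F^+-F^-)\bigr)_1,\qquad r_{12}=-\tfrac j2(\cT_\lambda^{-1})_{11}.
\]
\end{lemma}

\begin{proof}
The operator $\cT_\lambda$ is invertible for small $\lambda$. It is also invertible on $i\R\setminus\{0\}$, because
\begin{equation}\label{eq:imag}
\Im(\bar n\cdot\cT_{i\omega}n)=2\omega\sum k|n_k|^2 .
\end{equation}
By analytic continuation it suffices to treat small real $\lambda$.

Let $g$ be centered, $\theta=\cR_\lambda g$ and $N=M\theta'-J\theta$. Lemma~\ref{lem:third} and \eqref{eq:riccati} give
\[
\cD(M\theta)=\lambda\bigl(2(M\theta)'-N\bigr)-(Mg'+2M'g+Jg),\qquad N'=\lambda M\theta-Mg .
\]
Hence $n_k=[M\theta]_k$ satisfies
\[
(\cT_\lambda n)_k=\frac\lambda k[Mg]_k-i[Mg'+2M'g+Jg]_k,\qquad k\ge1 .
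\]
For $g=e^{ix}-A$ the right side is $F^+-ij\mathbf1$, and for $g=e^{-ix}-A$ it is $F^-$. Now take $g=E_l$, note that $n_1=r_{1l}-ir_{2l}$, and separate real and imaginary parts.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\delta=1-\kappa\,\partial_\tau A$. Then $H(0)=\operatorname{diag}(\delta,0)$. If $\delta\ne0$, the nearby waves with the same $\kappa$ form a smooth family parametrized by $\xi$, and their momentum $P(\xi)$ satisfies
\[
\lim_{\omega\to0}D(\omega)/\omega^2=-\kappa\,\delta\,P'(\xi)/\tau^2 .
\]
Under \eqref{eq:H} we have $\delta>0$, $P'(\xi)<0$, and $H(\omega)$ is positive definite for $\omega\ne0$.
\end{lemma}

\begin{proof}
Let $f=U'-P$, which is centered and satisfies $f^*=f+2M'/M$. Differentiating \eqref{eq:aux} gives, up to constants,
\[
\partial_\tau U=-\cR_0E_1,\qquad\partial_\xi U=-\cR_0f,\qquad-\cG f=\tau E_2 .
\]
By (F1), a centered variation $\dot U$ produces $\dot M=-\frac12M(\dot U+\dot U^*)$. It follows that $\dot A=-\langle E_1,\dot U\rangle$ and $\dot P=-\langle f^*,\dot U\rangle$. Thus
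\[
\partial_\tau A=r_{11}(0),\qquad\partial_\xi A=\langle E_1,\cR_0f\rangle,\qquad\partial_\xi P=\langle f^*,\cR_0f\rangle .
\]
Next, $\tau\cR_\lambda E_2=f-\lambda\cR_\lambda f$ and $\langle E_2,f\rangle=A$. Using also $\langle E_2,\cR_\lambda f\rangle=-\langle f^*,\cR_\lambda E_2\rangle$, we get
\[
\tau r_{12}=\langle E_1,f\rangle-\lambda\langle E_1,\cR_\lambda f\rangle,\qquad
\tau^2r_{22}=\tau A+\lambda\langle f^*,f\rangle-\lambda^2\langle f^*,\cR_\lambda f\rangle .
\]
Consequently
\[
h_1=\delta+O(\omega^2),\qquad h_2=-\frac\kappa{\tau^2}\,\partial_\xi P\,\omega^2+O(\omega^4),\qquad h_3=-\frac\kappa\tau\,\partial_\xi A\,\omega+O(\omega^3),
\]
and $D/\omega^2\to-\kappa\tau^{-2}\bigl(\delta\,\partial_\xi P+\kappa(\partial_\xi A)^2\bigr)$.

If $\delta\ne0$, the implicit function theorem solves $A=\tau/\kappa$ for $\tau$, with $d\tau/d\xi=\kappa\,\partial_\xi A/\delta$. Since $\partial_\tau P=\partial_\xi A$ by \eqref{eq:db}, the formula for the limit follows.

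Under \eqref{eq:H}, $H(\omega)$ is invertible for $\omega\ne0$ and tends to $I$, so it is positive definite. Hence $\delta\ge0$. The value $\delta=0$ would make the limit nonpositive, so $\delta>0$ and $P'(\xi)<0$.
\end{proof}

\begin{lemma}\label{lem:zero}
For $\xi=0$ and $\tau>0$ we have
\[
h_3=0,\qquad h_1\ge\delta>0,\qquad h_2(\omega)\ge\frac{\omega^2}{2(4\kappa^2+\omega^2)} .
\]
In particular $W_0$ satisfies \eqref{eq:H}.
\end{lemma}

\begin{proof}
Here $\cG$ is self-adjoint in $L^2(M\,dx)$ and preserves parity. So $r_{12}=0$, and $r_{kk}(\lambda)=\int(\lambda+s)^{-1}d\rho_k(s)$ for positive measures $\rho_k$ on $(0,\infty)$ of mass at most $1$. Therefore $h_1\ge h_1(0)=\delta=1-\tau\partial_\tau A/A$, which is positive by (F2).

Since $h_2(0)=0$, the measure $d\rho=\kappa s^{-1}d\rho_2$ is a probability, and $h_2=\int\omega^2(s^2+\omega^2)^{-1}d\rho$. Its mean is at most $\kappa$, so it gives mass at least $\frac12$ to $(0,2\kappa]$.
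\end{proof}

\subsection{The range of speeds}

We now prove Theorem~\ref{thm:range} with stability replaced by \eqref{eq:H}. The two are equivalent by Theorem~\ref{thm:criterion}, whose proof does not use this subsection.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
At $\tau=0$ we have $\kappa=2(1+\xi^2)$ and $\cG e^{\pm ix}=-(1\pm i\xi)e^{\pm ix}$. This gives
\begin{equation}\label{eq:D0}
D(\omega)\big|_{\tau=0}=\frac{\omega^2(\omega^2-4\xi^2)}{(1+(\omega-\xi)^2)(1+(\omega+\xi)^2)} .
\end{equation}
Fix $\kappa>2$ and follow the curve $\xi(\tau)$, $0<\tau\le\tau_0$. Condition \eqref{eq:H} holds at $\tau_0$. It fails for small $\tau$, by \eqref{eq:D0} and Theorem~\ref{thm:class}. Let $(\tau_c,\tau_0]$ be the largest interval on which it holds. As the condition is open, it fails at $\tau_c>0$. On $(\tau_c,\tau_0)$ we have $\xi'(\tau)=\delta/(\kappa\,\partial_\xi A)<0$. So this arc and its reflection form a smooth branch over $|\xi|<\xi_c:=\xi(\tau_c)$.

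To prove (a), write $O_4$ for $O(\tau^4+\xi^4)$. By \eqref{eq:db}, $b=\xi^2+\frac12\tau^2+O_4$. By \eqref{eq:Tmu},
\begin{equation}\label{eq:kexp}
\frac\kappa2=\frac1{(\cT^{-1})_{11}}=1+b-\frac9{32}\tau^2+O_4=1+\xi^2+\frac7{32}\tau^2+O_4 .
\end{equation}
Hence $\delta=\tau\partial_\tau\log(\tau/A)=\frac7{16}\tau^2+O_4$. As $\kappa\downarrow2$ we have $\tau_0\to0$ and $\xi^2\le2\kappa$, so all waves have $(\tau,\xi)\to(0,0)$.

By symmetry, $D/\omega^2$ is an analytic function $\Phi(\omega^2,\tau^2,\xi^2)$, and $\Phi(s,0,0)=s/(1+s)^2$. Thus, for small $(\tau,\xi)$, $\Phi$ is increasing in $s$ on a fixed interval $[0,s_0]$ and positive for $s\ge s_0$. So \eqref{eq:H} is equivalent to $\Phi(0,\tau^2,\xi^2)>0$.

For $\xi=0$ we have $\Phi(0,\tau^2,0)=\delta\,h_2''(0)/2=\delta\,(1+O(\tau^2))$. Together with \eqref{eq:D0} this gives
\[
\Phi(0,\tau^2,\xi^2)=\tfrac7{16}\tau^2-4\xi^2+O_4 .
\]
Solve \eqref{eq:kexp} for $\tau^2$. The last expression becomes an analytic function of $(\kappa,\xi^2)$, equal to $\kappa-2-6\xi^2+O((\kappa-2)^2+\xi^4)$. It is strictly decreasing in $\xi^2$, and (a) follows. Part (b) is proved in Appendix~\ref{sec:large}.
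\end{proof}

\section{Analysis of the time-dependent problem}\label{sec:time}

For a solution of \eqref{eq:mfg} let $V=\kappa\Re(\overline{z[m]}\,e^{ix})$. The Hopf--Cole variables $\psi=e^{-u/2}$ and $\phi=m/\psi$ solve
\begin{equation}\label{eq:HC}
-\psi_t=\psi_{xx}+\tfrac12V\psi,\qquad\phi_t=\phi_{xx}+\tfrac12V\phi .
\end{equation}
In particular $X\in C([0,T];L^2\times L^2)$ if $m_0\in L^2$ and $u_T\in H^1$.

All $x$-derivatives of $V$ are bounded by $\kappa$. By comparison with the heat kernel of $\T$, the function $\phi(t)$ is comparable to the constant $\int\phi(t-\frac12)$. By interior parabolic estimates, its $x$-derivatives are bounded by multiples of that constant. The same holds for $\psi(t)$ and $\int\psi(t+\frac12)$. Since $\int\phi\psi=1$, every solution satisfies, whatever the data,
\begin{equation}\label{eq:universal}
\|u_x(t)\|_{C^k}+\|\log m(t)\|_{C^k}\le C(k,\kappa),\qquad1\le t\le T-1 .
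\end{equation}
The bound on $u_x$ holds for $0\le t\le T-1$.

\subsection{The linearized system}

Fix a normalized wave $W$ of speed $\xi$. In the frame moving with it, the linearized system for $Y=(\eta,\theta_x)$, with $\int\eta=0$, is
\begin{equation}\label{eq:lin}
\theta_t+\cG\theta=w\cdot E,\qquad\eta_t-\eta_{xx}-(p\eta)_x=(M\theta_x)_x,\qquad w(t)=\kappa\int\eta E\,dx .
\end{equation}
The first equation is understood modulo functions of $t$. Solutions are taken continuous in $L^2\times L^2$. For two solutions,
\[
\frac d{dt}\int\theta\tilde\eta\,dx=\frac{w\cdot\tilde w}\kappa-\langle\theta_x,\tilde\theta_x\rangle .
\]
The right side is symmetric, so $\Omega(Y,\tilde Y)=\int(\theta\tilde\eta-\tilde\theta\eta)\,dx$ is constant in time. The translation mode $W'=(M',U'')$ is a solution, with $w=-\tau e_2$, where $e_2=(0,1)$. The quantity
\[
\ell(Y):=\Omega(W',Y)=\int(U'\eta+M\theta_x)\,dx
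\]
is the linearized momentum.

\begin{lemma}\label{lem:compact}
Let $W_n\to W$ be normalized waves with speeds $\xi_n\to\xi$, and let $\eps_n\to0$. Let $X_n$ be solutions of the two equations in \eqref{eq:mfg} on intervals converging to a nontrivial interval $I$. Assume that
\[
Y_n(t)=\eps_n^{-1}\bigl(X_n(t,\cdot+\xi_nt)-W_n\bigr)
\]
is bounded in $L^2\times L^2$ on bounded sets of times. Then a subsequence converges in $L^2\times L^2$, locally uniformly in the interior of $I$, to a solution of \eqref{eq:lin}. The convergence is uniform up to a finite left (right) endpoint if the first (second) components converge there in $L^2$.
\end{lemma}

\begin{proof}
The components $(\eta,\vartheta)$ of $Y_n$ solve
\[
\eta_t-\eta_{xx}=(p_n\eta+M_n\vartheta+\eps_n\eta\vartheta)_x,\qquad
\vartheta_t+\vartheta_{xx}=(p_n\vartheta+\tfrac12\eps_n\vartheta^2+w\cdot E)_x .
\]
The expressions in parentheses are bounded in $L^1(\T)$, and $\|e^{t\partial_x^2}F_x\|_{H^{1/4}}\le Ct^{-7/8}\|F\|_{L^1}$. So the Duhamel integrals are bounded in $H^{1/4}$ and Lipschitz in time with values in $H^{-2}$. They are therefore precompact in $C_tL^2$. The free terms are precompact away from their starting times, and up to those times if the data converge. The quadratic terms vanish in the limit.
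\end{proof}

Let $g_t=\partial_xe^{t\cG}E$, which decays exponentially in $t$, and define
\[
(G\alpha)(t)=\int_{-\infty}^t\langle\alpha(s),g_{t-s}\rangle\,ds,\qquad
(G^*w)(t)=\int_t^\infty g_{s-t}\cdot w(s)\,ds,\qquad\bH=I-\kappa GG^* .
\]
The operators $G$ and $G^*$ are adjoint, and $GG^*$ is convolution with an exponentially decaying kernel. On functions $e^{-i\omega t}c$, it acts through the matrix with entries $\langle\partial_x\cR_{-i\omega}E_k,\partial_x\cR_{i\omega}E_l\rangle$. By \eqref{eq:dirichlet} these entries equal $\frac12(r_{kl}(i\omega)+r_{lk}(-i\omega))$. So $\bH$ has symbol $H$, for the Fourier transform $\hat w(\omega)=\int e^{i\omega t}w\,dt$.

Consider a solution of \eqref{eq:lin} of polynomial growth on an interval $I$. Suppose that $\eta=0$ at the left endpoint and $\theta_x=0$ at the right endpoint, whenever these are finite. Extend $w$ by zero outside $I$. Duhamel's formula gives
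\begin{equation}\label{eq:duhamel}
\theta_x=-G^*w,\qquad w=\kappa\,G(1_IG^*w)\qquad\text{on }I,
\end{equation}
and it also determines $\eta$ from $\theta_x$. Thus $w$ determines $Y$.

Let $\cN$ be the space of complex solutions of \eqref{eq:lin} on $\R$ with polynomial growth.

\begin{lemma}\label{lem:entire}
The dimension of $\cN$ is the number of real zeros of $D$, counted with multiplicity. For $Y\in\cN$, the function $w$ is an exponential polynomial with real frequencies. Under \eqref{eq:H}, every $Y\in\cN$ with $\ell(Y)=0$ is a multiple of $W'$.
\end{lemma}

\begin{proof}
By \eqref{eq:duhamel}, the map $Y\mapsto w$ identifies $\cN$ with the solutions of $\bH w=0$ of polynomial growth. For these, $\hat w$ is supported on the finite set of real zeros of $D$.

Near a zero $\omega_0$, use the local Smith form \cite{GS}. It says that $H=H_1\operatorname{diag}((\omega-\omega_0)^{k_1},(\omega-\omega_0)^{k_2})H_2$, with $H_1,H_2$ analytic and invertible. So the distributions supported at $\omega_0$ and annihilated by $H$ form a space of dimension $k_1+k_2$, which is the order of the zero of $D$.

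Under \eqref{eq:H} we get $\dim\cN=2$. Differentiating the family of waves in Lemma~\ref{lem:low} gives the solution $\partial_\xi W_\xi-tW'$, on which $\ell$ equals $P'(\xi)\ne0$. Hence the kernel of $\ell$ in $\cN$ is spanned by $W'$.
\end{proof}

\begin{lemma}\label{lem:half}
Assume \eqref{eq:H}. Let $Y$ solve \eqref{eq:lin} on a bounded interval or a half-line $I$, with $\eta=0$ at a finite left endpoint and $\theta_x=0$ at a finite right endpoint. If $I$ is a half-line, assume that $Y$ converges exponentially to a multiple of $W'$ at infinity. Then $Y=0$.
\end{lemma}

\begin{proof}
The function $G^*w$ vanishes to the right of $I$. Let $\alpha_-$ be its restriction to the left of $I$, which is zero or decays exponentially. By \eqref{eq:duhamel}, $\bH w=-\kappa G\alpha_-$ on $I$. Hence
\[
\int_\R w\cdot\bH w\,dt=-\kappa\int_\R\langle\alpha_-,\alpha_-\rangle\,dt\le0 .
\]
We claim that the left side equals $\frac1{2\pi}\int\overline{\hat w}\cdot H\hat w\,d\omega$, the integral being taken over $\omega\ne0$.

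For bounded $I$ this is Plancherel's identity. For a half-line, write $w=w_0+c\,e_21_I$ with $w_0$ exponentially decaying. Since $H(0)e_2=0$, the function $\bH w$ decays exponentially. Apply Plancherel's identity to $\bH w$ and $w_0+c\,e_21_Ie^{-\eps|t|}$, and let $\eps\to0$. Near $\omega=0$ we have $\hat w-\hat w_0=O(1/\omega)e_2$, while $He_2=O(\omega)$ and $e_2\cdot He_2=O(\omega^2)$. So $H\hat w$ is bounded there and its second component is $O(\omega)$. The claim follows by dominated convergence.

Since $H(\omega)$ is positive definite for $\omega\ne0$, the function $w$ is constant. It vanishes outside $I$, so $w=0$ and $Y=0$.
\end{proof}

\subsection{Solutions near the orbit of a wave}

The next estimate involves no boundary conditions, and it places no restriction on the phase.

\begin{proposition}\label{prop:interior}
Assume \eqref{eq:H}. There are $\eps_0,C,\gamma>0$ such that the following holds. Let $X$ solve the two equations in \eqref{eq:mfg} on $[t_1,t_2]$, with
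\[
\eps:=\sup_t\,\inf_a\|X(t)-W(\cdot-a)\|\le\eps_0 .
\]
Then there are $a$ and $\xi_*$ such that $|\xi_*-\xi|\le C\eps$, the wave $W_{\xi_*}$ has the same momentum as $X$, and
\[
\|X(t)-W_{\xi_*}(\cdot-a-\xi_*t)\|\le C\eps\bigl(e^{-\gamma(t-t_1)}+e^{-\gamma(t_2-t)}\bigr).
\]
\end{proposition}

\begin{proof}
The momentum of $X$ is within $C\eps$ of $P(\xi)$, and $P'(\xi)\ne0$. This defines $\xi_*$. Let $\varphi(t)$ be a continuous argument of $z=z[m(t)]$, and put
\[
d(t)=\|X(t,\cdot+\varphi(t))-W_{\xi_*}\|\le C\eps .
\]
The equation for $m$ gives $\varphi'=-\Re\bigl(z^{-1}\int mu_xe^{ix}dx\bigr)$. This is a translation invariant function of $X(t)$ which is Lipschitz near $W$ and equals $\xi_*$ at $W_{\xi_*}$. Therefore
\begin{equation}\label{eq:phase}
|\varphi'(t)-\xi_*|\le C\,d(t).
\end{equation}
We claim that, for some $L$ and for $\eps_0$ small,
\begin{equation}\label{eq:three}
d(t)\le\tfrac12\sup_{[t-L,t+L]}d\qquad\text{whenever }[t-L,t+L]\subset[t_1,t_2].
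\end{equation}
Otherwise there are solutions $X_n$ on $[-n,n]$, at distance at most $1/n$ from the translates of $W$, with $d_n(0)>\frac12\eps_n$, where $\eps_n=\sup d_n$. We may assume $\varphi_n(0)=0$. Define $Y_n$ as in Lemma~\ref{lem:compact}, using the wave with the momentum of $X_n$. By \eqref{eq:phase}, $\|Y_n(t)\|\le C(1+|t|)$.

A limit $Y$ belongs to $\cN$ and has $\|Y(0)\|\ge\frac12$. The matching of the momenta gives $\ell(Y)=0$, so $Y=cW'$ by Lemma~\ref{lem:entire}. The normalization $\varphi_n(0)=0$ gives $\int\eta(0)\sin x\,dx=0$. Since $\int M'\sin x\,dx=-R\ne0$, we get $c=0$, a contradiction.

Iterating \eqref{eq:three} gives $d(t)\le C\eps e^{-\gamma\min(t-t_1,\,t_2-t)}$. Integrating \eqref{eq:phase} from the midpoint of the interval gives the same bound for $|\varphi(t)-a-\xi_*t|$, for a suitable $a$.
\end{proof}

\subsection{Existence by continuation}

\begin{proposition}\label{prop:apriori}
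Assume \eqref{eq:H}. There are $r_0,C,\gamma>0$ such that the following holds for all $T\ge1$. If a solution of \eqref{eq:mfg} satisfies
\[
\eps:=\sup_{[0,T]}\|X(t)-W(\cdot-\xi t)\|\le r_0,
\]
then $\eps\le C\fe$ and \eqref{eq:stable} holds.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:interior} and its proof. Choose the argument $\varphi$ with $|\varphi(t)-\xi t|\le C\eps$. Then $|a+(\xi_*-\xi)t|\le C\eps$ on $[0,T]$, so that $|a|+T|\xi_*-\xi|\le C\eps$. Thus \eqref{eq:stable} holds with $\eps$ in place of $\fe$, and it remains to show that $\eps\le C\fe$.

Suppose not. Then there are solutions on $[0,T_n]$ with $\eps_n\to0$ and $\fe_n/\eps_n\to0$. Let $Y_n=\eps_n^{-1}(X_n(t,\cdot+\xi t)-W)$, so that $\sup\|Y_n\|=1$. If $T_n$ is bounded, Lemma~\ref{lem:compact} gives a nonzero solution of \eqref{eq:lin} with zero boundary data. This contradicts Lemma~\ref{lem:half}.

If $T_n\to\infty$, the estimate just proved gives
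\begin{equation}\label{eq:affine}
\|Y_n(t)+c_n(t)W'\|\le C\bigl(e^{-\gamma t}+e^{-\gamma(T_n-t)}+T_n^{-1}+\eps_n\bigr),
\end{equation}
where $c_n(t)=\eps_n^{-1}(a_n+(\xi_{*,n}-\xi)t)$ is affine and uniformly bounded on $[0,T_n]$. The limits of $Y_n$ on $[0,\infty)$ and of $Y_n(T_n+\cdot)$ on $(-\infty,0]$ satisfy the hypotheses of Lemma~\ref{lem:half}, so they vanish. Hence $c_n(0)\to0$ and $c_n(T_n)\to0$, and so $c_n\to0$ uniformly.

For every fixed $S$, we now have $Y_n\to0$ uniformly on $[0,S]\cup[T_n-S,T_n]$. On the remaining interval, \eqref{eq:affine} gives $\|Y_n\|\le Ce^{-\gamma S}+o(1)$. For large $S$ this contradicts $\sup\|Y_n\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, sufficiency]
We follow the scheme of \cite[Theorem 3.16]{CGMV}. Let $B$ be the ball of radius $r_0$ in $C([0,T];L^2\times L^2)$ centered at $W(\cdot-\xi t)$. For $s\in[0,1]$ put
\[
m_0^s=sm_0+(1-s)M,\qquad u_T^s=su_T+(1-s)U(\cdot-\xi T).
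\]
Given $X\in\overline B$, compute $V$ from its first component. Solve \eqref{eq:HC} with $\psi(T)=e^{-u_T^s/2}$ and $\phi(0)=m_0^s/\psi(0)$, and set $\mathcal F_s(X)=(\phi\psi,-2\psi_x/\psi)$. The equations are linear, $V$ is bounded with all its $x$-derivatives, and $\psi$ is bounded away from zero. By Duhamel's formula, $\psi\in C_tH^1$ and $\phi\in C_tL^2$ range over precompact sets and depend smoothly on $(s,X)$. So $\mathcal F$ is a compact homotopy of class $C^1$. Its fixed points are the solutions with data $(m_0^s,u_T^s)$.

By Proposition~\ref{prop:apriori}, the fixed points in $\overline B$ lie within $Cs\fe$ of the center. If $\fe\le r_0/(2C)$, none lies on $\partial B$, and for $s=0$ the center is the only one. At the center, $I-\mathcal F_0'$ is injective by Lemma~\ref{lem:half}. An isolated nondegenerate fixed point has Leray--Schauder index $\pm1$, and the degree is homotopy invariant \cite[Chapter 2]{Dei}. So $\mathcal F_1$ has a fixed point in $B$. It satisfies \eqref{eq:stable} by Proposition~\ref{prop:apriori}.
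\end{proof}

\subsection{Necessity of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, necessity]
Let $W$ be stable. Call a solution of \eqref{eq:lin} on $[0,\infty)$ \emph{settled} if it converges exponentially to a multiple of $W'$.

Every smooth $\eta_0$ with zero mean is the initial value $\eta(0)$ of a settled solution. By linearity it suffices to check this for real $\eta_0$. Apply stability to $m_0=M+\eps\eta_0$ and $u_T=U(\cdot-\xi T)$, with $T=1/\eps$. By \eqref{eq:stable}, the functions $\eps^{-1}(X(t,\cdot+\xi t)-W)$ satisfy \eqref{eq:affine}, with $c_n$ bounded and of slope $O(1/T)$. Lemma~\ref{lem:compact} gives a settled limit as $\eps\to0$.

Let $Z\in\cN$ with $\ell(Z)=0$. Letting $t\to\infty$ shows that $\Omega(Z,\tilde Y)=0$ and $\Omega(Y,\tilde Y)=0$ for all settled $Y,\tilde Y$. Choose a settled $Y$ whose first component at $t=0$ agrees with that of $Z$, and write $Z-Y=(\eta,\theta_x)$. Then $\eta(0)=0$, and for every settled $\tilde Y$,
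\[
0=\Omega(Z-Y,\tilde Y)=\int\theta(0)\,\tilde\eta(0)\,dx .
\]
Hence $\theta_x(0)=0$ as well, and $Z-Y$ extended by zero to $t<0$ belongs to $\cN$. Its function $w$ is an exponential polynomial vanishing on a half-line, so $Z=Y$ on $[0,\infty)$.

The function $w$ of $Z$ is therefore an exponential polynomial with real frequencies which converges to a multiple of $e_2$. It must be constant, and $Z$ is a multiple of $W'$. This proves $\dim\cN\le2$. By Lemma~\ref{lem:entire}, $D$ has no real zero other than a double zero at the origin. Since $D\to1$ at infinity, \eqref{eq:H} holds.
\end{proof}

\subsection{Arbitrary data}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
\emph{Step 1: minimizers.} For a measurable $\zeta:[0,T]\to\mathbb C$ with $|\zeta|\le\kappa$, let $u^\zeta=-2\log\psi$. Here $\psi$ solves \eqref{eq:HC} with $V=\Re(\bar\zeta e^{ix})$ and $\psi(T)=e^{-u_T/2}$. Put
\[
\mathcal J(\zeta)=\frac1{2\kappa}\int_0^T|\zeta|^2dt+\int u^\zeta(0)\,dm_0 .
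\]
By the Feynman--Kac formula and dominated convergence, the last term is continuous under weak convergence of $\zeta$. So $\mathcal J$ has a minimizer. For an admissible $(m,\alpha)$, test the equation of $m$ with $u^\zeta$ on $[0,T']$ and let $T'\uparrow T$. This gives
\[
\cA(m,\alpha)+\frac1{2\kappa}\int_0^T|\zeta-\kappa z[m]|^2dt=\mathcal J(\zeta)+\frac12\int_0^T\!\!\int|\alpha+u_x^\zeta|^2\,dm\,dt .
\]
The same computation shows that the pair $(m,\alpha)=(\phi\psi,-u^\zeta_x)$, with $\phi(0)=m_0/\psi(0)$, has finite energy and is admissible. Taking this pair with $\zeta$ optimal gives $\cA\le\min\mathcal J$. Taking any pair with $\zeta=\kappa z[m]$ gives $\cA\ge\min\mathcal J$. So minimizers exist, and each has $\alpha=-u_x^\zeta$ with $\zeta=\kappa z[m]$. By parabolic regularity, $(u^\zeta,m)$ is a solution of \eqref{eq:mfg}.

\smallskip
\emph{Step 2: the excess.} For densities with $\sqrt m\in H^1$ let
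\[
\cV(m)=\frac12\int\frac{m_x^2}m\,dx-\frac\kappa2|z[m]|^2 .
\]
This functional has minimizers. By concavity of the last term, the square root of a minimizer $m$ is the ground state of $-2\partial_x^2-V$, with $V=\kappa\Re(\overline{z[m]}e^{ix})$. So $m$ is a stationary solution. The density $(1+\eps\cos x)/2\pi$ has $\cV=\frac18(2-\kappa)\eps^2+O(\eps^4)<0$ for small $\eps$, so $z[m]\ne0$. By Theorem~\ref{thm:class}, the minimizers of $\cV$ are the translates of $M_0$.

For a smooth positive path, set $v=\alpha-m_x/m$, so that $m_t+(mv)_x=0$. Then
\begin{equation}\label{eq:fisher}
\frac12\int m\alpha^2-\frac\kappa2|z[m]|^2=\cE+\min\cV+\frac d{dt}\int m\log m,\qquad
\cE:=\frac12\int mv^2+\cV(m)-\min\cV\ge0 .
\end{equation}
So a minimizer of $\cA$ also minimizes $\int_{t_1}^{t_2}\cE\,dt$ among paths with the same endpoints, for $1\le t_1<t_2\le T-1$.

Along the minimizer, $\cE$ is a function of $X(t)$. The states obeying \eqref{eq:universal} form a compact subset of $C^\infty\times C^\infty$. On this set $\cE$ is continuous and vanishes exactly at the translates of $W_0$. By the equations and \eqref{eq:universal}, $\cE$ is Lipschitz in $t\in[1,T-1]$. Here and below all bounds depend only on $\kappa$.

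\smallskip
\emph{Step 3: proof of \eqref{eq:global}.} For $t_2-t_1\ge3$, use the following competitor. Interpolate linearly, in unit time, from $m(t_1)$ to a nearest translate of $M_0$. Rotate this profile at constant speed through an angle at most $\pi$. Then interpolate linearly, in unit time, from a translate nearest to $m(t_2)$ to $m(t_2)$ itself. By compactness there is a bounded nondecreasing function $\varpi$, with $\varpi(0+)=0$, such that
\[
\int_{t_1}^{t_2}\cE\,dt\le\varpi(\cE(t_1))+\varpi(\cE(t_2))+\frac{\pi^2}{2(t_2-t_1-2)} .
\]
Let $L\ge3$ and $T\ge3L$. Taking $t_1=1$ and $t_2=T-1$ gives $\int_1^{T-1}\cE\le C$. So there are $t_1\in[1,L]$ and $t_2\in[T-L,T-1]$ at which $\cE\le C/L$. With these times, the inequality shows that $\int_L^{T-L}\cE$ is as small as we wish when $L$ is large, uniformly in $T$ and in the data. By the Lipschitz bound, so is $\sup_{[L,T-L]}\cE$.

We can therefore fix $L=L(\kappa)$ so that, on $[L,T-L]$, the state $X(t)$ is within $\eps_0$ of the translates of $W_0$. By Lemma~\ref{lem:zero}, Proposition~\ref{prop:interior} applies and gives \eqref{eq:global} on this interval. For the remaining times \eqref{eq:global} follows from \eqref{eq:universal}. If $T<3L$, it follows from \eqref{eq:universal} with $\xi_*=0$.

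\smallskip
\emph{Step 4: proof of \eqref{eq:speed}.} Let $T\ge3L$. Let $\sigma(t)$ be continuous, equal to $0$ for $t\le L$, equal to $\pm2\pi$ for $t\ge T-L$, and affine in between. Put $\beta=1-2\pi/(m\int m^{-1})$ and
\[
\tilde m(t,x+\sigma)=m(t,x),\qquad\tilde\alpha(t,x+\sigma)=-u_x(t,x)+\sigma'\beta(t,x).
\]
Since $(m\beta)_x=m_x$, this pair is admissible. It has the same terminal measure and the same $|z|$ as $m$. Also $\int m\beta u_x=P$ and $\int m\beta^2=\cI(m)$. Minimality, for both signs, gives
\[
2\pi|P|\le\frac12\Bigl(\frac{2\pi}{T-2L}\Bigr)^2\int_L^{T-L}\cI(m(t))\,dt\le\frac{2\pi^2\,(T\,\cI(M_{\xi_*})+C)}{(T-2L)^2},
\]
where we used \eqref{eq:global} and \eqref{eq:universal}. By (F3), $|P|=|\xi_*|\,\cI(M_{\xi_*})$, and $\cI(M_{\xi_*})$ is bounded away from zero. This proves \eqref{eq:speed}.

\smallskip
\emph{Step 5: optimality of $\pi$.} Let $m_0=M_0$ and $u_T=U_0(\cdot-\pi)$. Since $M_0$ is proportional to $e^{-U_0}$, identity \eqref{eq:fisher} shows that, up to a constant,
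\[
\cA=\int_0^T\cE\,dt+\int m(T)\log\frac{m(T)}{M_0(\cdot-\pi)}\,dx .
\]
Both terms are nonnegative, and uniform rotation at speed $\pi/T$ gives the value $\pi^2/(2T)$. For a minimizer, Pinsker's inequality then gives $z[m(T)]\to-R_0$. Moreover $|\frac d{dt}z[m]|\le\sqrt{2\cE}$, so $z[m]$ varies by at most $\pi T^{-1/4}$ on intervals of length $\sqrt T$. Evaluating \eqref{eq:global} at $t=\sqrt T$ and $t=T-\sqrt T$ gives $e^{i\xi_*T}\to-1$. With \eqref{eq:speed}, this yields $T|\xi_*|\to\pi$.
\end{proof}

\begin{remark}\label{rem:obstruction}
If $m_0$ is uniform or $u_T$ is constant, every solution has $P=0$. Then $\xi_*=0$, and \eqref{eq:global} is an exponential turnpike estimate toward a translate of $W_0$. By (F3), a wave of nonzero speed has $P\ne0$. So no solution with such data can approach it, and the reference speed in a statement for arbitrary data must be zero.

Some selection among equilibria is also needed. For uniform $m_0$ and $u_T=0$, the incoherent solution $u=0$, $m=1/2\pi$ exists for every $T$.
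\end{remark}

\begin{remark}
Let $T\to\infty$ in Theorem~\ref{thm:global} with $u_T=0$, using \eqref{eq:universal} for compactness and normalizing $u$ by additive constants. For every $m_0$ we obtain a solution on $(0,\infty)$ which converges exponentially to a translate of $W_0$. Similarly, if $W$ is stable and $m_0$ is close to $M$, then \eqref{eq:stable} gives a solution on $(0,\infty)$ which is exponentially asymptotic to $W(\cdot-a-\xi t)$. Limits of this kind were suggested, for slow waves and nearby data, in \cite[Remark 3.17]{CGMV}.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:range}(b)}\label{sec:large}

Throughout, $\xi\ge0$ and $C$ denotes absolute constants. A superscript $0$ refers to the solution of \eqref{eq:aux} with the same $\tau$ and with $\xi=0$. We start with the upper bound.

\begin{lemma}\label{lem:fast}
Every wave has $\xi\le\frac4\pi\sqrt\kappa+C\log\kappa$.
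\end{lemma}

\begin{proof}
By \eqref{eq:bbound} and $\tau=\kappa R$, we have $q\le q_+:=\kappa|1-Re^{ix}|^2$. Let $v=J/M$ and $l=M'/M$. The mean of $v$ is $\xi$, and \eqref{eq:riccati} reads $v^2=q-2l'-l^2$.

Let $y=(q_++c)^{1/2}$ with $c=\frac12\sqrt\kappa$. Since $R^2\sin^2x\le|1-Re^{ix}|^2$,
\[
(y'/y)^2\le\frac{\kappa q_+}{(q_++c)^2}\le\frac\kappa{4c}=c .
\]
Integrating by parts and completing the square in $l$, we obtain
\[
\int\frac{v^2}y=\int\frac{q-2l\,y'/y-l^2}y\le\int\frac{q+(y'/y)^2}y\le\int y .
\]
The Cauchy--Schwarz inequality then gives $2\pi\xi\le\int y$. The function $\zeta\mapsto(\kappa|1-\zeta|^2+c)^{1/2}$ is convex, so its mean over the circle $|\zeta|=R$ is nondecreasing in $R$. Hence
\[
2\pi\xi\le\int_{-\pi}^\pi\bigl(4\kappa\sin^2\tfrac x2+c\bigr)^{1/2}dx\le8\sqrt\kappa+C\int_0^\pi\min(\kappa^{1/4},1/x)\,dx .\qedhere
\]
\end{proof}

For the lower bound, we show that the flux is very small below the speed $\frac4\pi\sqrt\tau$. We then compare $H$ with its value at $\xi=0$.

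\begin{lemma}\label{lem:flux}
For large $\tau$ we have $A^0\ge1-C\tau^{-1/2}$ and $j+(b-b^0)\le\tau^Ce^{\pi\xi-4\sqrt\tau}$.
\end{lemma}

\begin{proof}
The function $y=\sqrt{M^0}$ solves $4y''=q^0y$. It maximizes $\int(2\tau y^2\cos x-4y'^2)$ under the constraint $\int y^2=1$, and the maximum is $b^0$. A test function of width $\tau^{-1/4}$ gives
\[
2\tau-C\sqrt\tau\le b^0\le2\tau A^0 .
\]
This proves the first claim. It also shows that $Q:=4\tau\sin^2\frac x2-C_1\sqrt\tau\le q^0-1$ for a suitable $C_1$.

We now use Agmon's method \cite{Agm}. On $[-\pi,\pi]$ let $f(x)=\frac12\int_0^{|x|}\sqrt{Q_+}$. Multiplying the equation of $y$ by $e^{2f}y$ gives
\[
\int(q^0-Q_+)e^{2f}M^0=-4\int|(e^fy)'|^2\le0 .
\]
Since $f=0$ where $Q<0$, it follows that $\int e^{2f}M^0\le C_1\sqrt\tau$. We have $|f'|\le\sqrt\tau$, and
\[
2f(\pi)\ge4\sqrt\tau-C\int_0^\pi\min(\tau^{1/4},1/x)\,dx\ge4\sqrt\tau-C\log\tau .
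\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:agmon}
\int\frac1{M^0}\ge\frac{(\int e^f)^2}{C_1\sqrt\tau}\ge\tau^{-C}e^{4\sqrt\tau}.
\end{equation}

For $\xi>0$, the functions $\sqrt M\exp(\pm\frac12\int_0^xJ/M)$ solve $4S''=qS$. So the solution with $S(0)=0$ and $S'(0)=1$, and its counterpart for $\xi=0$, are
\[
S=\frac{2\sqrt{M(0)M(x)}}J\,\sinh\Bigl(\frac12\int_0^x\frac JM\Bigr),\qquad S^0=\sqrt{M^0(0)M^0(x)}\int_0^x\frac1{M^0}.
\]
Both are positive for $x>0$, and $b\ge b^0$. Sturm comparison gives $S(2\pi)\ge S^0(2\pi)$, that is,
\[
\frac{2M(0)}J\,\sinh(\pi\xi)\ge M^0(0)\int\frac1{M^0}.
\]
By Lemma~\ref{lem:jacobi}, $2\pi M(0)=1+2\sum_{k\ge1}\mu_k\le2\pi M^0(0)$. So \eqref{eq:agmon} gives the bound on $j$. Integrating $\partial_\xi b=2j$ gives the bound on $b-b^0$.
\end{proof}

\begin{lemma}\label{lem:gap}
For large $\tau$ and all $\xi$, we have $\sum k|n_k|^2\le C\tau^{3/2}\,\bar n\cdot\cT n$.
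\end{lemma}

\begin{proof}
Let $\Delta_k=(k+\frac12)(\mu_{k+1}-\mu_k)$. By \eqref{eq:Tmu},
\[
\tau(\Delta_k-\Delta_{k-1})=k(k^2+b-2\tau)\mu_k .
\]
The right side changes sign at most once, from negative to positive. Since $\Delta_0<0$ and $\Delta_k\to0$, all $\Delta_k$ are nonpositive. So $\mu_k$ is nonincreasing.

It suffices to consider finitely supported $n$. Write $n_k=\mu_kf_k$, with $f_0=0$. Using \eqref{eq:Tmu} again,
\[
\bar n\cdot\cT n=\tau\sum_{k\ge0}(k+\tfrac12)\mu_k\mu_{k+1}|f_{k+1}-f_k|^2 .
\]
By monotonicity, $|n_k|\le\sum_{l<k}\sqrt{\mu_l\mu_{l+1}}\,|f_{l+1}-f_l|$. Hence $|n_k|^2\le2k\tau^{-1}\,\bar n\cdot\cT n$. On the other hand, $b\ge0$ gives $\bar n\cdot\cT n\ge\sum k(k^2-2\tau)|n_k|^2$. Therefore
\[
\sum k|n_k|^2\le\bar n\cdot\cT n+2\tau\sum_{k^2\le2\tau+1}k|n_k|^2\le C\tau^{3/2}\,\bar n\cdot\cT n .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
There is $C_2$ such that, if $\tau\ge C_2$ and $0\le\xi\le\frac4\pi\sqrt\tau-C_2\log\tau$, then \eqref{eq:H} holds and $A(\tau,\xi)\ge1-C_2\tau^{-1/2}$.
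\end{proposition}

\begin{proof}
Let $\|n\|_\pm^2=\sum k^{\pm1}|n_k|^2$, let $\lambda_0=\tau^{-2}$, and let $\Sigma=i\R\cup\{|\lambda|\le\lambda_0\}$. Use Lemma~\ref{lem:gap} for $|\lambda|\le\lambda_0$, and \eqref{eq:imag} on the rest of $\Sigma$. This gives
\[
\|\cT_\lambda^{-1}F\|_+\le\frac{\tau^C}{1+|\lambda|}\,\|F\|_-,\qquad\lambda\in\Sigma .
\]
For fixed $\tau$, regard $b\ge b^0$ as the parameter. The derivative $\partial_b\cT_\lambda$ is multiplication by $k$, and $\|kn\|_-=\|n\|_+$. So \eqref{eq:Tmu} gives $\|\bmu\|_++\|\partial_b\bmu\|_+\le\tau^C$, and then
\[
\|F^\pm\|_-+\|\partial_bF^\pm\|_-\le\tau^C(1+|\lambda|).
\]
By Lemma~\ref{lem:explicit}, whose formulas extend analytically to $\Sigma$,
\[
|\partial_bA|+|r_{kk}|+|\partial_br_{kk}|\le\tau^C,\qquad|r_{12}|\le\tau^Cj\qquad\text{on }\Sigma .
\]

Given $N$, Lemma~\ref{lem:flux} lets us choose $C_2$ so that $j+(b-b^0)\le\tau^{-N}$. For large $N$ this gives $A\ge A^0-\tau^{-1}$, which is the claimed bound on $A$. Recalling that $\kappa=\tau/A$, we also get
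\[
|h_1-h_1^0|+|h_2-h_2^0|+|h_3|\le\tau^{C-N}
\]
for real $\omega$ and, after analytic continuation, for $|\omega|\le\lambda_0$. At $\omega=0$, the function $h_2-h_2^0$ vanishes to second order and $h_3$ to first order. The Schwarz lemma yields, for real $\omega$,
\[
|h_2-h_2^0|\le\tau^{C-N}\min(1,\omega^2),\qquad|h_3|\le\tau^{C-N}\min(1,|\omega|),
\]
with $C$ independent of $N$.

By (F2) and Lemma~\ref{lem:flux}, $\tau\partial_\tau A^0\le2(A(\tau,0)-A(\tau/2,0))\le C\tau^{-1/2}$. So Lemma~\ref{lem:zero} gives $h_1^0\ge\frac12$ and $h_2^0\ge\min(1,\omega^2)/(34\tau^2)$. For $N$ large we conclude that $D=h_1h_2-h_3^2\ge\tau^{-3}\min(1,\omega^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
The upper bound is Lemma~\ref{lem:fast}. For large $\kappa$, set
\[
\tau_1=\kappa-2C_2\sqrt\kappa,\qquad\xi_1=\tfrac4\pi\sqrt{\tau_1}-C_2\log\kappa\ge\tfrac4\pi\sqrt\kappa-C\log\kappa .
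\]
Proposition~\ref{prop:large} gives $A(\tau_1,\xi_1)>\tau_1/\kappa$. Hence $\tau_1<\tau_0$ and $\xi(\tau_1)>\xi_1$. If $\tau_c\le\tau_1$, then $\xi_c\ge\xi(\tau_1)>\xi_1$, because the speed is monotone along the branch. If $\tau_c>\tau_1$, then \eqref{eq:H} fails at $(\tau_c,\xi_c)$, and Proposition~\ref{prop:large} gives $\xi_c>\frac4\pi\sqrt{\tau_c}-C_2\log\tau_c\ge\xi_1$.
\end{proof}

\end{document}
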